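\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathrm{A}}
\newcommand{\FS}{\mathrm{B}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\ideal}{\mathrm{I}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\fB}{\mathcal{B}}
\newcommand{\fC}{\mathcal{C}}
\newcommand{\fD}{\mathcal{D}}
\newcommand{\Bc}{\mathcal{B}_{\mathrm{u}}}
\newcommand{\mean}{\mathfrak{m}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Coset spaces and biflatness]
{Invariant means on coset spaces and biflatness of Fourier algebras}
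\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer two related questions about a locally compact group $G$.
(1) For which closed subgroups $H$ is there a bounded $\A(G)$-module
projection of $\VN(G)$ onto the von Neumann algebra generated by $H$?
(2) When is the Fourier algebra $\A(G)$ operator biflat, and when is it biflat?

A projection as in (1) exists exactly when $\Lp^\infty(G/H)$ carries an
$H$-invariant mean concentrated at the trivial coset. No complete boundedness
is assumed, and the projection can always be replaced by a conditional
expectation coming from an approximate indicator. It follows that $\A(G)$ is
operator biflat if and only if $G$ is a [QSIN]-group. This settles a problem
going back to Aristov, Runde and Spronk, and proves, with no restriction on the
biflatness constant, a conjecture of Crann and Tanko. Related techniques show
that $\A(G)$ is biflat as a Banach algebra if and only if $G$ has an abelian
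subgroup of finite index. We also determine all pairs $(G,K)$, with $K$ a
compact subgroup, for which $\A(G/K)$ is operator amenable.
\end{abstract}

\maketitle

In \cite{fss}, Forrest, Samei and Spronk studied amenability properties of
Fourier algebras by transferring questions about the diagonal subgroup $\Delta$
of $G\times G$ to the coset space $(G\times G)/\Delta\cong G$. Their method
averages over the subgroup, which must therefore be compact. In this article we
transfer a problem about an arbitrary closed subgroup $H$ of an arbitrary
locally compact group $G$ to the coset space $G/H$, and solve it there. The case
of the diagonal gives the characterisation of operator biflatness of $\A(G)$.

Most amenability properties of $\A(G)$ are by now understood. It is operator
amenable exactly when $G$ is amenable (Ruan \cite{ruan}), and amenable exactly
when $G$ is virtually abelian, i.e.\ has an abelian subgroup of finite index
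(Forrest and Runde \cite{forrestr}). It is weakly amenable exactly when the
identity component of $G$ is abelian (Lee, Ludwig, Samei and Spronk \cite{llss}
for Lie groups, Losert \cite{losert} in general). It is always operator weakly
amenable, and it is operator biprojective exactly when $G$ is discrete; see the
survey \cite{spronk}. Biflatness has been the exception. Ruan and Xu
\cite{ruanx}, and Aristov, Runde and Spronk \cite{ars}, proved that $\A(G)$ is
operator biflat if $G$ is a [QSIN]-group, and it was conjectured in
\cite{spronk} that no hypothesis on $G$ is needed. Crann and Tanko \cite{crannt}
disproved this for non-amenable almost connected groups, using the injectivity
of $\VN(G)$ and a free subgroup. They conjectured that $\A(G)$ is operator
biflat with constant $1$ only if $G$ is [QSIN], and verified this in special
cases. In the Banach category, Runde \cite{runde} showed that if $\A(G)$ is
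biflat, then $G$ is either virtually abelian, or is non-amenable and contains no
closed copy of the free group $\mathbb{F}_2$. The second alternative was left
open.

Operator biflatness is a case of the {\it invariant complementation problem}:
for which closed subgroups $H$ is $\VN_H(G)=\lambda(H)''$ the range of a bounded
$\A(G)$-module projection on $\VN(G)$? Sufficient conditions include the
separation property of Kaniuth and Lau \cite{kaniuthl}, neutrality of $H$
\cite{delaported}, and the existence of an approximate indicator \cite{ars}; see
\cite{tanko} for a comparison of such conditions. Some condition is needed,
since it follows from \cite{haagerupp} that there is no bounded projection at
all for a discrete copy of $\mathbb{F}_2$ in $\mathrm{SL}_2(\mathbb{R})$.

Our main result, Theorem \ref{theo:main}, solves this problem. {\it A bounded
invariant projection onto $\VN_H(G)$ exists if and only if $H$ has an
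approximate indicator, and if and only if evaluation at the trivial coset
extends from $\fC_0(G/H)$ to an $H$-invariant mean on $\Lp^\infty(G/H)$.} In
Section \ref{ssec:opbiflat} we deduce that {\it $\A(G)$ is operator biflat if
and only if $G$ is [QSIN]}. There we also confirm a second conjecture from
\cite{crannt}, on one-sided flatness. In Section \ref{ssec:biflat} we exclude
Runde's second alternative. In Section \ref{ssec:opamen} we return to the
algebras $\A(G/K)$. A coset ring criterion for their operator amenability was
obtained in \cite[\S 3.4]{fss} for [MAP]$_K$-groups, and we give a group
theoretic criterion which holds for all $G$.

There are two difficulties in producing the mean. The first is that a bounded
projection need not be positive, nor respect conjugation by $H$. In Section
\ref{sec:states} we show how to extract an invariant state from a map which is
merely bounded, and in Section \ref{sec:projections} we construct, from an
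invariant projection, a map to which this applies. The second is that the
resulting state lives on an algebra of operators on $\Lp^2(G/H)$ which does not
in general contain $\Lp^\infty(G/H)$. To pass from states to vectors one takes
square roots of densities, and square roots do not respect supports. We deal
with this in Section \ref{sec:means}.

\subsection{Background and notation}

Groups carry left Haar measures, $\lambda$ is the left regular representation of
$G$, and $G_d$ denotes $G$ with the discrete topology. We write
$s\ast f(t)=f(s^{-1}t)$. The Fourier algebra $\A(G)$ and the Fourier--Stieltjes
algebra $\FS(G)$ are those of Eymard \cite{eymard}. The space $\VN(G)=\A(G)^*$
is a $\FS(G)$-module via $\langle v\cdot x,u\rangle=\langle x,uv\rangle$.

For closed $F\subset G$, let $\ideal(F)$ be the ideal of functions in $\A(G)$
vanishing on $F$, and $\ideal^0(F)$ the ideal of those with compact support
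disjoint from $F$. We use the following facts about supports in $\VN(G)$
\cite[Chap.\ 4]{eymard}. The elements supported in $F$ form the weak*-closed
space $\ideal^0(F)^\perp$. Only $0$ has empty support, only multiples of
$\lambda(s)$ are supported in $\{s\}$, and $\A(G)$-module maps do not enlarge
supports. For a closed subgroup $H$ we have
\begin{equation}\label{eq:synthesis}
\VN_H(G)=\ideal(H)^\perp=\ideal^0(H)^\perp
\quad\text{and}\quad \A(G)/\ideal(H)\cong\A(H)
\end{equation}
by \cite{takesakit,herz}. An {\it invariant projection} for $H$ is a bounded
linear projection $E$ of $\VN(G)$ onto $\VN_H(G)$ which is an $\A(G)$-module
map. It annihilates every element whose support misses $H$. An {\it approximate
indicator} for $H$ \cite{ars} is a bounded net $(v_i)$ in $\FS(G)$ such that, in
norm, $v_i|_Hu\to u$ for $u$ in $\A(H)$ and $v_iu\to0$ for $u$ in $\ideal(H)$.

If $\Gamma$ is a discrete group, $\tau$ denotes the canonical trace on
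$\VN(\Gamma)$ and $\norm{x}_p=\tau(|x|^p)^{1/p}$. For any subgroup $H$ of $G$
there is a $*$-homomorphism
\begin{equation}\label{eq:discrete}
\overline{\operatorname{span}}^{\norm{\cdot}}\lambda(H)\to\VN(H_d),
\qquad\lambda(t)\mapsto\lambda_{H_d}(t).
\end{equation}
Indeed, states in $\A(G)$ whose supports shrink to $e$ cluster at a state which
vanishes on $\lambda(t)$ for $t\neq e$, and (\ref{eq:discrete}) is the GNS
representation of its restriction.

Let $\fA$ be a Banach algebra and $m:\fA\otimes^\gamma\fA\to\fA$ its
multiplication map. Then $\fA$ is {\it biflat} if $m^*$ has a bounded left
inverse which is an $\fA$-bimodule map, and {\it biprojective} if $m$ has a
bounded right inverse of this kind. It is amenable exactly when it is biflat and
has a bounded approximate identity (b.a.i.). The {\it operator} versions of
these notions use completely bounded maps and the operator projective tensor
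product $\widehat{\otimes}$; see \cite{spronk}. We have
$\A(G)\widehat{\otimes}\A(G)\cong\A(G\times G)$, and here $m^*$ is the
$*$-isomorphism of $\VN(G)$ onto $\VN_\Delta(G\times G)$ which takes
$\lambda(s)$ to $\lambda(s)\otimes\lambda(s)$.

Finally, $G$ is a {\it [QSIN]-group} if $\Lp^1(G)$ has a b.a.i.\ $(e_i)$ with
$\norm{\delta_s\ast e_i-e_i\ast\delta_s}_1\to0$ for $s$ in $G$. By
\cite{losertr}, this holds exactly when evaluation at $e$ extends from
$\fC_0(G)$ to a conjugation invariant mean on $\Lp^\infty(G)$.

\section{Invariant states from bounded maps}\label{sec:states}

\subsection{Random products}\label{ssec:random}
Let $\Gamma$ be a discrete group and $1\leq d\leq n$. Suppose we are given
elements $s_{j,i}$ of $\Gamma$, for $j=1,\dots,d$ and $i=1,\dots,n$. Let
$z_{j,i}$ be independent random variables, uniformly distributed on the unit
circle. For $I$ in $\{1,\dots,n\}^d$ we put
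\[
w_I=s_{1,I_1}\cdots s_{d,I_d}\quad\text{and}\quad z_I=z_{1,I_1}\cdots z_{d,I_d}.
\]

\begin{lemma}\label{lem:fourth}
For every choice of the elements $s_{j,i}$ we have
\[
\Ex\Bigl\|n^{-d/2}\sum_Iz_I\lambda_\Gamma(w_I)\Bigr\|_4^4\geq\frac d2.
\]
\end{lemma}

\begin{proof}
The operator is $x_1\cdots x_d$, where
$x_j=n^{-1/2}\sum_iz_{j,i}\lambda_\Gamma(s_{j,i})$. Let $y_0=1$ and
\[
y_j=x_j^*y_{j-1}x_j=\frac1n\sum_{i,l}\bar z_{j,i}z_{j,l}\,
\lambda_\Gamma(s_{j,i})^*y_{j-1}\lambda_\Gamma(s_{j,l}).
\]
We must estimate $r_d$, where $r_j=\Ex\norm{y_j}_2^2$. Let $\Ex_j$ denote
integration in $z_{j,1},\dots,z_{j,n}$. Then $\tau(\Ex_jy_j)=\tau(y_{j-1})$, so
$\Ex\tau(y_j)=1$ and $\Ex[\tau(y_j)^2]\geq1$ for all $j$. The functions $1$ and
$\bar z_{j,i}z_{j,l}$ ($i\neq l$) are orthonormal, whence
\[
\Ex_j\norm{y_j}_2^2=\norm{\Ex_jy_j}_2^2+(1-\tfrac1n)\norm{y_{j-1}}_2^2
\geq\tau(y_{j-1})^2+(1-\tfrac1n)\norm{y_{j-1}}_2^2.
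\]
Thus $r_j\geq1+(1-\frac1n)r_{j-1}$, and
$r_d\geq\sum_{j=0}^d(1-\frac1n)^j\geq\sum_{j=0}^d(1-\frac jd)\geq\frac d2$.
\end{proof}

\subsection{The invariant state}
Haagerup and Pisier \cite{haagerupp} combined Grothendieck-type inequalities
with long products of free generators to show that $\VN(\mathbb{F}_2)$ is not
complemented in $\fB(\ell^2(\mathbb{F}_2))$. We also use these two ingredients,
with a spectral gap and a random choice taking the place of freeness. For
related results on completely bounded maps see \cite{christensens,pisier}.

\begin{proposition}\label{prop:state}
Let $t\mapsto U_t$ be a homomorphism of $\Gamma$ into the unitary group of a
unital C*-algebra $\fD$. Suppose there is a bounded linear map
$P:\fD\to\VN(\Gamma)$ with $P(U_t)=\lambda_\Gamma(t)$ for all $t$. Then $\fD$
has a state which is invariant under conjugation by every $U_t$.
\end{proposition}

\begin{proof}
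By the little Grothendieck inequality for C*-algebras
\cite[Appendix]{haagerupG}, there is a state $\omega$ on $\fD$ such that
\begin{equation}\label{eq:groth}
\norm{Px}_2^2\leq2\norm{P}^2\omega(x^*x+xx^*)\quad\text{for }x\in\fD.
\end{equation}
Represent $\fD^{**}$ in standard form \cite{haagerupS}, with conjugation $J$,
and let $\zeta$ be the vector in the positive cone which represents $\omega$.
The unitary representation $\pi(t)=U_tJU_tJ$ implements conjugation by $U_t$
and preserves the cone, and $\pi(t)\zeta$ represents
$t\cdot\omega=\omega(U_t^*\,\cdot\,U_t)$. Hence
$\phi(t)=\langle\pi(t)\zeta,\zeta\rangle\geq0$, and \cite[Lem.\ 2.10]{haagerupS}
gives
\begin{equation}\label{eq:apart}
\norm{s\cdot\omega-t\cdot\omega}\geq\norm{\pi(s)\zeta-\pi(t)\zeta}^2
=2-2\phi(s^{-1}t).
\end{equation}

Suppose there is no invariant state. Then $\pi$ has no almost invariant unit
vectors, since their vector states would cluster at one. So there is a finitely
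supported symmetric probability measure $\mu$ on $\Gamma$ with
$\norm{\pi(\mu)}<1$.

Fix $d$, and let $n=d$. For $l$ in $\mathbb{N}$, choose the elements $s_{j,i}$
independently with law $\mu^{\ast l}$. If $I\neq I'$, say $I_j\neq I'_j$, then
the letter $s_{j,I_j}$ occurs exactly once in each of the words $w_I^{-1}w_{I'}$
and $w_Iw_{I'}^{-1}$. Integrating first in that letter, we see that
$\phi(w_I^{-1}w_{I'})$ and $\phi(w_Iw_{I'}^{-1})$ have expectation at most
$\norm{\pi(\mu)}^l$. As $\phi\geq0$, we may fix an outcome $(w_I^l)_I$ for each
$l$ in such a way that all of these finitely many numbers tend to $0$ as
$l\to\infty$. By (\ref{eq:apart}), for $I\neq I'$,
\begin{equation}\label{eq:singular}
\norm{w_I^l\cdot\omega-w_{I'}^l\cdot\omega}\to2\quad\text{and}\quad
\norm{(w_I^l)^{-1}\cdot\omega-(w_{I'}^l)^{-1}\cdot\omega}\to2.
\end{equation}
By Lemma \ref{lem:fourth} there are scalars $z_I^l$ of modulus $1$ with
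\begin{equation}\label{eq:large}
\Bigl\|d^{-d/2}\sum_Iz_I^l\lambda_\Gamma(w_I^l)\Bigr\|_4^4\geq\frac d2.
\end{equation}

Let $\fD_\infty=\ell^\infty(\mathbb{N},\fD)$ and fix a free ultrafilter
$\mathcal{U}$ on $\mathbb{N}$. Define a state on $\fD_\infty$ by
$\tilde\omega((x_l))=\lim_{\mathcal{U}}\omega(x_l)$. Applying $P$ in each
coordinate gives a map of $\fD_\infty$ into the tracial ultrapower
$\VN(\Gamma)^{\mathcal{U}}$. Let $\tilde P$ be its weak*-continuous extension to
$\fD_\infty^{**}$, so $\|\tilde P\|\leq\norm{P}$. Inequality (\ref{eq:groth})
holds for $\tilde P$ and $\tilde\omega$ on $\fD_\infty$. By Kaplansky's density
theorem and the weak* lower semicontinuity of $\norm{\cdot}_2$, it holds on
$\fD_\infty^{**}$. Thus, if $p\in\fD_\infty^{**}$ is the support projection of
$\tilde\omega$, then $\tilde P$ vanishes on $(1-p)\fD_\infty^{**}(1-p)$.

Consider the unitaries $W_I=(z_I^lU_{w_I^l})_l$ in $\fD_\infty$, and let
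$x=d^{-d/2}\sum_IW_I$. States at distance $2$ have orthogonal supports. So by
(\ref{eq:singular}) the projections $W_IpW_I^*$ are pairwise orthogonal, and so
are the projections $W_I^*pW_I$. That is, $pW_I^*W_{I'}p=0=pW_IW_{I'}^*p$ for
$I\neq I'$, and therefore $\norm{xp}=\norm{px}=1$. Hence
\[
\|\tilde Px\|=\bigl\|\tilde P\bigl(xp+px(1-p)\bigr)\bigr\|\leq2\norm{P}.
\]
On the other hand $\|\tilde Px\|_4^4\geq d/2$, by (\ref{eq:large}). This is a
contradiction once $d>32\norm{P}^4$.
\end{proof}

\section{Local means on coset spaces}\label{sec:means}

\subsection{The basic definitions}\label{ssec:basic}
In this section and the next, $H$ is a closed subgroup of a locally compact
group $G$. Let $Y=G/H$, let $o=eH$, and let $q:G\to Y$ be the quotient map. We
equip $Y$ with the quasi-invariant measure $\nu$ given by a continuous, strictly
positive rho-function \cite[\S 2.6]{folland}. The quasi-regular representation
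on $\Lp^2(Y)$ is then
\[
\sigma(g)\xi(y)=\chi(g,y)^{1/2}\xi(g^{-1}y)
\]
with $\chi$ continuous and strictly positive. For $k$ in $\fC_c(G)$, the image
of $k(g)\,dg$ under $q$ has a density $\dot k\in\fC_c(Y)$ with respect to $\nu$.
If $k\geq0$, then $\dot k(go)>0$ wherever $k(g)>0$, and the density belonging to
$s\ast k$ is $(\sigma(s)\dot k^{1/2})^2$.

Let $\fB=\fB(\Lp^2(Y))$, with the action $g\cdot T=\sigma(g)T\sigma(g)^*$. We
regard $\Lp^\infty(Y)$ as the maximal abelian algebra of multiplication
operators. Put
\[
\Bc=\{T\in\fB:g\mapsto g\cdot T\text{ is norm continuous}\}.
\]
This is a $G$-invariant unital C*-algebra containing $\fC_0(Y)$. For $T$ in
$\fB$ and $k$ in $\fC_c(G)$, the weak* integral
$T\ast k=\int_Gk(g)\,g^{-1}\cdot T\,dg$ lies in $\Bc$. If $T\in\Lp^\infty(Y)$
then $T\ast k$ is a continuous function. Letting $k$ run through an approximate
identity, we see that $\Bc\cap\Lp^\infty(Y)$ consists of continuous functions.

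We call a state $\mean$ on $\Bc$, or on $\Lp^\infty(Y)$, {\it local} if
$\mean(b)=b(o)$ for $b$ in $\fC_0(Y)$. We say that $H$ is {\it quasi-neutral} in
$G$ if $\Lp^\infty(Y)$ has an $H$-invariant local state. Recall that $H$ is
neutral if $o$ has a base of $H$-invariant neighbourhoods; the two notions are
related as [QSIN] is to [SIN].

\subsection{From states to vectors}
We shall use Day's convexity argument and the Powers--St\o rmer inequality
\cite{powerss}: $\norm{R-S}_2^2\leq\norm{R^2-S^2}_1$ for positive
Hilbert--Schmidt operators $R$ and $S$. This combination is familiar from
\cite{connes}, and it is applied to $\VN(G)$ in \cite{crannt}. We apply it to
$\fB$ instead, where the localisation we need can be expressed by commutators,
and thus survives the passage to square roots.

\begin{theorem}\label{theo:means}
The following are equivalent:

{\bf (i)} $H$ is quasi-neutral in $G$;

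{\bf (ii)} $\Bc$ has an $H$-invariant local state; and

{\bf (iii)} there is a net $(\xi_i)$ of unit vectors in $\Lp^2(Y)$, with
supports shrinking to $o$, such that $\norm{\sigma(h)\xi_i-\xi_i}\to0$ uniformly
on compact subsets of $H$.
\end{theorem}

\begin{proof}
If (iii) holds, a cluster point of the vector states gives (i). If (i) holds,
Day's argument gives probability densities on $Y$, with supports shrinking to
$o$, which are asymptotically invariant in norm under each $h$ in $H$. The
vector states of their square roots cluster at a state as in (ii). It remains to
deduce (iii) from (ii). Let $\mean$ be an $H$-invariant local state on $\Bc$.

{\it Step 1: density operators.} We claim that $\mean(T\ast k)=0$ whenever
$T\in\fB$ and $\dot k=0$. For $T$ in $\Bc$ this holds because the integral
converges in norm and $g\mapsto\mean(g^{-1}\cdot T)$ is constant on left cosets
of $H$. In general, $T\ast k$ is the norm limit of
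$(T\ast k')\ast k=T\ast(k'\ast k)$ as $k'$ runs through an approximate identity,
and the claim follows.

For a positive operator $\omega$ of trace $1$, let
$k\ast\omega=\int_Gk(g)\,g\cdot\omega\,dg$, so that
$\Tr((k\ast\omega)T)=\Tr(\omega(T\ast k))$. We have $\mean(cTc)=\mean(T)$ for
real $c$ in $\fC_c(Y)$ with $c(o)=1$, since $\mean((1-c)^2)=0$. Thus, for each
neighbourhood $\Omega$ of $o$, the state $\mean$ lies in the weak* closure of
the convex set of those $\omega$ which are supported on $\Lp^2(\Omega)$. If
$\omega\to\mean$ and $\dot k=0$, then $k\ast\omega\to0$ weakly in the trace
class, by the claim. Taking convex combinations, for finitely many $k$ at a
time, we obtain a net $(\omega_i)$, with supports shrinking to $o$, such that
\begin{equation}\label{eq:day}
\norm{k\ast\omega_i}_1\to0\quad\text{whenever }\dot k=0.
\end{equation}
The support of $g\cdot\omega_i$ shrinks to $go$, uniformly for $g$ in compact
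sets. So for $b$ in $\fC_0(Y)$ and $k$ in $\fC_c(G)$ we have, in trace norm,
\begin{equation}\label{eq:module}
b\,(k\ast\omega_i)=\bigl((b\circ q)k\bigr)\ast\omega_i+\mathrm{o}(1)
=(k\ast\omega_i)\,b+\mathrm{o}(1).
\end{equation}

{\it Step 2: square roots.} Fix a neighbourhood $\Omega$ of $o$ and a compact
set $F\subset H$ containing $e$. Choose a compact neighbourhood $W$ of $e$ and
$b_0$ in $\fC_c(Y)$ with $b_0=1$ on $Wo$ and $W^{-1}\supp b_0\subset\Omega$. Let
$L=WF$, and fix $k\geq0$ in $\fC_c(G)$ with $k\geq1$ on $L$. Put
\[
a=\dot k^{1/2},\qquad a_s=\sigma(s)a,\qquad\Xi_i=(k\ast\omega_i)^{1/2}.
\]
Then $s\cdot\Xi_i=((s\ast k)\ast\omega_i)^{1/2}$. By (\ref{eq:module}), each
unitary in $\fC_0(Y)+\mathbb{C}1$ asymptotically commutes with
$(s\ast k)\ast\omega_i$ in trace norm. These unitaries span, so the
Powers--St\o rmer inequality gives
\begin{equation}\label{eq:commute}
\norm{b\,(s\cdot\Xi_i)-(s\cdot\Xi_i)\,b}_2\to0
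\quad\text{for }b\in\fC_0(Y),\ s\in G.
\end{equation}
Next we show that
\begin{equation}\label{eq:translate}
\norm{a\,(s\cdot\Xi_i)-a_s\Xi_i}_2\to0
\quad\text{uniformly for $s$ in compact subsets of }G.
\end{equation}
Fix $s$. By (\ref{eq:commute}) we may replace the two terms by the positive
operators $R_i=a^{1/2}(s\cdot\Xi_i)a^{1/2}$ and $S_i=a_s^{1/2}\Xi_ia_s^{1/2}$.
By (\ref{eq:commute}) and (\ref{eq:module}) we have, in trace norm,
\[
R_i^2-S_i^2=k_s\ast\omega_i+\mathrm{o}(1),\quad\text{where }
k_s=(a^2\circ q)(s\ast k)-(a_s^2\circ q)k.
\]
Since $\dot k_s=a^2a_s^2-a_s^2a^2=0$, it follows from (\ref{eq:day}) that
$\norm{R_i-S_i}_2\to0$. The convergence is uniform on compact sets because
$s\mapsto a_s$ is continuous in the uniform norm, and
$\norm{s\cdot\Xi_i-t\cdot\Xi_i}_2^2\leq\norm{s\ast k-t\ast k}_1$ for all $i$.

{\it Step 3: rows of the kernels.} We identify a Hilbert--Schmidt operator $\Xi$
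with the element $y\mapsto\Xi(y)=\Xi(y,\cdot)$ of $\Lp^2(Y,\Lp^2(Y))$ given by
its kernel. Then $(s\cdot\Xi)(y)=\chi(s,y)^{1/2}\sigma(s)\Xi(s^{-1}y)$. Define
\[
\zeta_i(g)=a(go)^{-1}\sigma(g)^{-1}\Xi_i(go)\in\Lp^2(Y)\quad\text{for }g\in L.
\]
If $g$ and $s^{-1}g$ both lie in $L$, then
\[
\bigl[a\,(s\cdot\Xi_i)-a_s\Xi_i\bigr](go)
=a(go)\,a_s(go)\,\sigma(g)\bigl(\zeta_i(s^{-1}g)-\zeta_i(g)\bigr).
\]
The scalar factor is bounded away from $0$ on the compact set of such pairs
$(s,g)$. Also, the image under $q$ of Haar measure on $L$ is at most
$\norm{a}_\infty^2\nu$. So (\ref{eq:translate}) yields
\[
\sup_{s\in LL^{-1}}\int_{L\cap sL}\norm{\zeta_i(s^{-1}g)-\zeta_i(g)}^2dg\to0.
\]
Integrate in $s$ and substitute $g'=s^{-1}g$. As the modular function is bounded
above and below on compact sets, we get
$\int_L\int_L\norm{\zeta_i(g')-\zeta_i(g)}^2dg'dg\to0$. Hence the average
$\eta_i$ of $\zeta_i$ over $L$ satisfies
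\begin{equation}\label{eq:constant}
\int_L\norm{\zeta_i(g)-\eta_i}^2dg\to0.
\end{equation}

We draw three conclusions from (\ref{eq:constant}). First,
$\sigma(h)\zeta_i(gh)=\zeta_i(g)$ for $g$ in $W$ and $h$ in $F$, so
\[
\norm{\sigma(h)\eta_i-\eta_i}\leq\norm{\eta_i-\zeta_i(gh)}+\norm{\zeta_i(g)-\eta_i}.
\]
Integration over $W$ shows that $\norm{\sigma(h)\eta_i-\eta_i}\to0$ uniformly on
$F$. Second, for $g$ in $W$ we have
\[
\norm{[b_0\Xi_i-\Xi_ib_0](go)}=a(go)\norm{(1-b_0)\sigma(g)\zeta_i(g)}
\geq a(go)\norm{1_{Y\setminus\Omega}\,\zeta_i(g)},
\]
since $b_0$ vanishes on $g(Y\setminus\Omega)$. By (\ref{eq:commute}) and
(\ref{eq:constant}), $\norm{1_{Y\setminus\Omega}\,\eta_i}\to0$. Third, take a
non-zero $c$ in $\fC_c(G)$ with $0\leq c\leq1_W$. By (\ref{eq:module}),
\[
\int_Wa(go)^2\norm{\zeta_i(g)}^2dg\geq\int_Y\dot c(y)\norm{\Xi_i(y)}^2d\nu(y)
=\Tr\bigl(\dot c\,(k\ast\omega_i)\bigr)\to\int_Y\dot c\,\dot k\,d\nu>0,
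\]
so $\liminf_i\norm{\eta_i}>0$. Thus the unit vectors
$1_\Omega\eta_i/\norm{1_\Omega\eta_i}$ vanish off $\Omega$ and are
asymptotically invariant, uniformly on $F$. As $\Omega$ and $F$ were arbitrary,
(iii) follows.
\end{proof}

We remark that open subgroups and closed normal subgroups are trivially
quasi-neutral. So are closed amenable subgroups, since $H$ acts continuously and
affinely on the non-empty compact convex set of local states of $\Bc$.

\section{Invariant projections}\label{sec:projections}

\subsection{Transference to the coset space}
We keep the notation of Section \ref{ssec:basic}. Call a functional $\varphi$ in
$\fB^*$ {\it central} if $\varphi(bT)=\varphi(Tb)$ for all $b$ in $\fC_0(Y)$ and
$T$ in $\fB$. The group $G$ acts on $\fB^{**}$ by conjugation with the unitaries
$\sigma(g)$.

\begin{lemma}\label{lem:central}
There is a completely positive contraction $\Lambda:\fB\to\fB^{**}$ such that
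for every $T$ in $\fB$

{\bf (i)} $\Lambda(g\cdot T)=g\cdot\Lambda(T)$ for $g$ in $G$;

{\bf (ii)} $\Lambda(bT)=b\Lambda(T)=\Lambda(T)b=\Lambda(Tb)$ for $b$ in
$\fC_0(Y)$; and

{\bf (iii)} $\langle\Lambda(T),\varphi\rangle=\varphi(T)$ for every central
$\varphi$.
\end{lemma}

\begin{proof}
Let $r\in\fB^{**}$ be the supremum of the supports of the central states. It
commutes with $\fC_0(Y)$, and it is fixed by $G$, which permutes these states.
The unitary group of $\fC_0(Y)+\mathbb{C}1$ acts on $r\fB^{**}r$ by conjugation,
and the central states form a faithful family of invariant normal states. In
this situation the theorem of Kov\'acs and Sz\H ucs \cite{kovacss} provides a
unique normal conditional expectation $\mathcal{E}$ onto the fixed point algebra
which is invariant under the action, and $\mathcal{E}$ preserves every invariant
normal state. Let $\Lambda(T)=\mathcal{E}(rTr)$. As $\sigma(G)$ normalises
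$\fC_0(Y)$, uniqueness gives (i). Since $r\fC_0(Y)$ lies in the centre of the
fixed point algebra, we have (ii). By uniqueness of the Jordan decomposition,
every central functional is a linear combination of central states, which gives
(iii).
\end{proof}

Let $\fD=\Bc\rtimes H_d$ be the full crossed product, with canonical unitaries
$U_t$ satisfying $U_tTU_t^*=t\cdot T$. In the next proof, the commutator
estimate is the one behind Kasparov's lemma on pseudolocal operators
\cite[Chap.\ 5]{higsonr}. The evaluation at $o$ is modelled on \O rsted's proof
of the imprimitivity theorem \cite{orsted}.

\begin{proposition}\label{prop:transfer}
If there is an invariant projection $E$ for $H$, then there is a bounded linear
map $P:\fD\to\VN(H_d)$ such that
\[
P(U_t)=\lambda_{H_d}(t)\quad\text{and}\quad P(bX)=b(o)P(X)=P(Xb)
\]
for $t$ in $H$, $b$ in $\fC_0(Y)$ and $X$ in $\fD$.
\end{proposition}

\begin{proof}
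{\it Step 1: maps from $\fB$ to $\VN(G)$.} For $f$ in $\fC_c(G)$ let
\[
f^\flat(go)=\int_Hf(gh)\lambda(gh)\,dh\quad\text{and}\quad
\norm{f}_\flat=\sup_{g\in G}\int_H|f(gh)|\,dh.
\]
Then $f^\flat:Y\to\VN(G)$ is well defined, strongly continuous and bounded by
$\norm{f}_\flat$. We have $(g\ast f)^\flat(y)=\lambda(g)f^\flat(g^{-1}y)$, and
$g\mapsto g\ast f$ is continuous for $\norm{\cdot}_\flat$. For $a$ in $\Lp^2(Y)$
define
\[
V_{a,f}:\Lp^2(G)\to\Lp^2(Y)\otimes\Lp^2(G),\qquad
(V_{a,f}\xi)(y)=a(y)f^\flat(y)\xi.
\]
Then $\norm{V_{a,f}}\leq\norm{a}_2\norm{f}_\flat$ and
$(\sigma(g)\otimes\lambda(g))V_{a,f}=V_{\sigma(g)a,g\ast f}$. For $T$ in $\fB$
put
\[
\theta^{f,f'}_{a,a'}(T)=V_{a,f}^*(T\otimes1)V_{a',f'}.
\]
This operator commutes with right translations, so it lies in $\VN(G)$. For $g$
in $G$ and $b,b'$ in $\Lp^\infty(Y)$ we have
\begin{gather}
\theta^{g\ast f,g\ast f'}_{\sigma(g)a,\sigma(g)a'}(g\cdot T)
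=\theta^{f,f'}_{a,a'}(T),\label{eq:cov}\\
\theta^{f,f'}_{ba,b'a'}(T)=\theta^{f,f'}_{a,a'}(\bar bTb'),\label{eq:bal}\\
\theta^{f,f'}_{a,a'}(1)=\int_Y\overline{a(y)}a'(y)\,
f^\flat(y)^*(f')^\flat(y)\,d\nu(y)\in\VN_H(G).\label{eq:unit}
\end{gather}
Moreover, with the compact sets $C=\supp f\cap q^{-1}(\supp a)$ and
$C'=\supp f'\cap q^{-1}(\supp a')$, we have
\begin{equation}\label{eq:supp}
\supp\theta^{f,f'}_{a,a'}(T)\subset C^{-1}C'.
\end{equation}
Indeed, for $T$ of rank one this operator is $\lambda(\mu)^*\lambda(\mu')$,
where $\mu$ and $\mu'$ are finite measures carried by $C$ and $C'$. The general
case follows by weak*-continuity.

{\it Step 2: centrality.} For $u$ in $\A(G)$, we claim that the functional
$\varphi(T)=\langle E\theta^{f,f'}_{a,a'}(T),u\rangle$ is central. If $b,b'$ in
$\Lp^\infty(Y)$ have disjoint closed supports, then by (\ref{eq:bal}) and
(\ref{eq:supp}) the support of $\theta^{f,f'}_{a,a'}(bTb')$ misses $H$, so
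$\varphi(bTb')=0$. Now take a real $b$ in $\fC_0(Y)$ and $\eps>0$. Let $e_j$ be
the indicator function of $\{j\eps\leq b<(j+1)\eps\}$, and
$b_\eps=\sum_jj\eps e_j$. Then $\varphi(e_jTe_l)=0$ for $|j-l|\geq2$, so
\[
\varphi(b_\eps T-Tb_\eps)
=\eps\,\varphi\Bigl(\sum_je_{j+1}Te_j-\sum_je_jTe_{j+1}\Bigr).
\]
Each of these two finite sums has norm at most $\norm{T}$. Hence
$|\varphi(bT-Tb)|\leq4\eps\norm{\varphi}\norm{T}$, which proves the claim.

Let $\bar E:\VN(G)^{**}\to\VN(G)$ be the weak*-continuous extension of $E$, and
put
\[
\Theta^{f,f'}_{a,a'}=(\theta^{f,f'}_{a,a'})^{**}\circ\Lambda:\fB\to\VN(G)^{**}.
\]
By the claim and Lemma \ref{lem:central} (iii),
\begin{equation}\label{eq:same}
\bar E\circ\Theta^{f,f'}_{a,a'}=E\circ\theta^{f,f'}_{a,a'}.
\end{equation}
By parts (i) and (ii) of that lemma, $\Theta$ also satisfies (\ref{eq:cov}), and
for $b$ in $\fC_0(Y)$
\begin{equation}\label{eq:bal2}
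\Theta^{f,f'}_{\bar ba,a'}(T)=\Theta^{f,f'}_{a,a'}(bT)
=\Theta^{f,f'}_{a,a'}(Tb)=\Theta^{f,f'}_{a,ba'}(T).
\end{equation}
The map $[T_{jl}]\mapsto\sum_{j,l}\theta^{f_j,f_l}_{a,a}(T_{jl})$ is positive on
$\mathrm{M}_n(\fB)$, and so is its second adjoint. Since $\Lambda$ is completely
positive, we get
\begin{equation}\label{eq:pos}
\sum_{j,l}\Theta^{f_j,f_l}_{a,a}(T_j^*T_l)\geq0.
\end{equation}

{\it Step 3: evaluation at $o$.} For $\psi$ in $\VN(G)^*$ define
$S_\psi(f,T,f')\in\fB$ by
\[
\langle S_\psi(f,T,f')a',a\rangle=\langle\Theta^{f,f'}_{a,a'}(T),\psi\rangle.
\]
Its norm is at most $\norm{\psi}\norm{f}_\flat\norm{T}\norm{f'}_\flat$. By
(\ref{eq:bal2}) it commutes with $\fC_0(Y)$, so it lies in $\Lp^\infty(Y)$. By
(\ref{eq:cov}) for $\Theta$,
\[
g\cdot S_\psi(f,T,f')=S_\psi(g\ast f,g\cdot T,g\ast f').
\]
If $T\in\Bc$, it follows that $S_\psi(f,T,f')$ lies in $\Bc\cap\Lp^\infty(Y)$,
and so is a continuous function. We may thus define
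$\kappa(f,T,f')\in\VN(G)^{**}$ by
$\langle\kappa(f,T,f'),\psi\rangle=S_\psi(f,T,f')(o)$. Equivalently,
\begin{equation}\label{eq:kappa}
\kappa(f,T,f')=\text{weak*-}\lim_a\Theta^{f,f'}_{a,a}(T)
\end{equation}
where $a$ runs through unit vectors with supports shrinking to $o$. Since $H$
fixes $o$, we have $\kappa(t\ast f,t\cdot T,t\ast f')=\kappa(f,T,f')$ for $t$ in
$H$.

For a finite sum $X=\sum_tT_tU_t$ in $\fD$, let
$\kappa_f(X)=\sum_t\kappa(f,T_t,t\ast f)$. By (\ref{eq:pos}) and
(\ref{eq:kappa}),
\[
\kappa_f(X^*X)=\sum_{s,t}\kappa\bigl(f,s^{-1}\cdot(T_s^*T_t),(s^{-1}t)\ast f\bigr)
=\sum_{s,t}\kappa(s\ast f,T_s^*T_t,t\ast f)\geq0.
\]
Composing $\kappa_f$ with a state thus gives a positive functional on a unital
$*$-algebra which is spanned by unitaries. By the GNS construction, its norm
with respect to the full crossed product norm is its value at $1$, which is at
most $\norm{f}_\flat^2$. Hence $\kappa_f$ extends to $\fD$, with
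$\norm{\kappa_f}\leq2\norm{f}_\flat^2$. From (\ref{eq:bal2}), (\ref{eq:kappa})
and $U_tb=(t\cdot b)U_t$ we obtain
\begin{equation}\label{eq:local}
\kappa_f(bX)=b(o)\kappa_f(X)=\kappa_f(Xb)\quad\text{for }b\in\fC_0(Y).
\end{equation}

{\it Step 4: shrinking $f$.} Every neighbourhood of $e$ supports some $f\geq0$
in $\fC_c(G)$ with $\int_Hf(h)\,dh=1=\norm{f}_\flat$. Indeed, arrange the first
equality, and then divide $f(g)$ by $\max\{1,\int_Hf(gh)\,dh\}$. Let
$P_0:\fD\to\VN(G)$ be a point-weak* cluster point of the maps
$\bar E\circ\kappa_f$, as the supports of such $f$ shrink to $e$. By
(\ref{eq:same}) and (\ref{eq:kappa}),
\[
\bar E\kappa_f(TU_t)=\text{weak*-}\lim_aE\theta^{f,t\ast f}_{a,a}(T).
\]
By (\ref{eq:supp}), this element is supported in $(\supp f)^{-1}t\,(\supp f)$.
So $P_0(TU_t)$ is supported in $\{t\}$, and is a multiple of $\lambda(t)$. When
$T=1$, (\ref{eq:unit}) shows that
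$\bar E\kappa_f(U_t)=f^\flat(o)^*\lambda(t)f^\flat(o)$. As $f^\flat(o)\to1$
strongly, $P_0(U_t)=\lambda(t)$. We let $P$ be the composition of $P_0$ with
(\ref{eq:discrete}). It inherits (\ref{eq:local}).
\end{proof}

\subsection{The characterisation}
We now obtain our main result.

\begin{theorem}\label{theo:main}
Let $H$ be a closed subgroup of a locally compact group $G$. Then the following
are equivalent:

{\bf (i)} there is a bounded $\A(G)$-module projection of $\VN(G)$ onto
$\VN_H(G)$;

{\bf (ii)} there is a conditional expectation of $\VN(G)$ onto $\VN_H(G)$ which
is an $\A(G)$-module map;

{\bf (iii)} $H$ has an approximate indicator; and

{\bf (iv)} $H$ is quasi-neutral in $G$.
\end{theorem}

\begin{proof}
{\bf (i)$\Rightarrow$(iv)} Let $P$ be as in Proposition \ref{prop:transfer}, and
let $\bar P:\fD^{**}\to\VN(H_d)$ be its weak*-continuous extension. The
functions $c$ in $\fC_c(Y)$ with $0\leq c\leq1$ and $c(o)=1$ form a decreasing
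net, which converges strongly to a projection $p$ in $\fD^{**}$. We have
$bp=b(o)p$ for $b$ in $\fC_0(Y)$, and $p$ commutes with each $U_t$ since $H$
fixes $o$. Furthermore,
\[
\bar P(pU_t)=\lim_cP(cU_t)=\lambda_{H_d}(t).
\]
So Proposition \ref{prop:state} applies to the algebra $p\fD^{**}p$ and the
unitaries $pU_t$, and gives an invariant state $\varphi$. Then
$T\mapsto\varphi(pTp)$ is an $H$-invariant local state on $\Bc$, and $H$ is
quasi-neutral by Theorem \ref{theo:means}.

The remaining implications follow the lines of \cite{ars}.

{\bf (iv)$\Rightarrow$(iii)} Take $(\xi_i)$ from Theorem \ref{theo:means} (iii)
and let $v_i(g)=\langle\sigma(g)\xi_i,\xi_i\rangle$. These are positive definite
functions with $v_i(e)=1$. They tend to $1$ uniformly on compact subsets of $H$,
and they eventually vanish on any compact set disjoint from $H$. Any net with
these properties is an approximate indicator. Indeed, $v_iu$ is eventually $0$
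for $u$ in $\ideal^0(H)$, which is dense in $\ideal(H)$ by (\ref{eq:synthesis}).
If $u=\langle\lambda_H(\cdot)\alpha,\beta\rangle\in\A(H)$, then $v_i|_Hu$ is the
coefficient of $\lambda_H\otimes1$ at the vectors
$h\mapsto\alpha(h)\sigma(h)^{-1}\xi_i$ and $h\mapsto\beta(h)\sigma(h)^{-1}\xi_i$.
Their distances from $\alpha\otimes\xi_i$ and $\beta\otimes\xi_i$ tend to $0$,
so $v_i|_Hu\to u$.

{\bf (iii)$\Rightarrow$(i)} A point-weak* cluster point of the maps
$x\mapsto v_i\cdot x$ is a bounded module map. By (\ref{eq:synthesis}), it takes
values in $\VN_H(G)$ and fixes each element of $\VN_H(G)$.

If (iv) holds, the net $(v_i)$ above consists of normalised positive definite
functions, so this projection is unital and completely positive. Hence (iv)
implies (ii), which clearly implies (i).
\end{proof}

\begin{corollary}\label{cor:pullback}
If $\iota:G'\to G$ is a continuous homomorphism of locally compact groups and
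$H$ is quasi-neutral in $G$, then $\iota^{-1}(H)$ is quasi-neutral in $G'$.
\end{corollary}

\begin{proof}
The coefficients $v_i\circ\iota$ of $\sigma\circ\iota$ have, relative to
$\iota^{-1}(H)$, the properties listed in the proof of (iv)$\Rightarrow$(iii).
So they form an approximate indicator.
\end{proof}

The module property in Theorem \ref{theo:main} cannot be omitted. Let
$H=\mathrm{SL}_2(\mathbb{Z})$ and $G=\mathbb{T}^2\rtimes H$, so that
$G/H=\mathbb{T}^2$. Then $\VN(G)\cong\ell^\infty(\mathbb{Z}^2)\rtimes H$, and
evaluation at $0\in\mathbb{Z}^2$ induces a normal conditional expectation onto
$\VN_H(G)$. However, a local mean on $\Lp^\infty(\mathbb{T}^2)$ depends only on
germs at the origin. If it were $H$-invariant, then on germs of functions which
are constant along punctured lines it would define an $H$-invariant probability
measure on the real projective line. There is no such measure, so there is no
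invariant projection.

\section{Amenability properties}\label{sec:amen}

\subsection{Operator biflatness of $\A(G)$}\label{ssec:opbiflat}
The conjecture of Crann and Tanko is the equivalence of (ii) and (iv) below.

\begin{theorem}\label{theo:opbiflat}
For a locally compact group $G$, the following are equivalent:

{\bf (i)} $\A(G)$ is operator biflat;

{\bf (ii)} $m^*:\VN(G)\to\VN(G\times G)$ has a completely contractive left
inverse which is an $\A(G)$-bimodule map;

{\bf (iii)} $m^*:\VN(G)\to\VN(G\times G)$ has a bounded left inverse which is an
$\A(G)$-bimodule map; and

{\bf (iv)} $G$ is a [QSIN]-group.
\end{theorem}

\begin{proof}
The functions $u\times v$, for $u,v$ in $\A(G)$, span a dense subspace of
$\A(G\times G)$. So $\Phi\mapsto m^*\circ\Phi$ identifies the bounded bimodule
left inverses of $m^*$ with the invariant projections for $\Delta$ in
$G\times G$. Under the homeomorphism
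$(s,t)\Delta\mapsto st^{-1}:(G\times G)/\Delta\to G$, the base point becomes
$e$, the quasi-invariant measure class becomes that of Haar measure, and
$\Delta$ acts by conjugation. Hence $\Delta$ is quasi-neutral exactly when $G$
is [QSIN]. Theorem \ref{theo:main} now gives
(iii)$\Rightarrow$(iv)$\Rightarrow$(ii), and
(ii)$\Rightarrow$(i)$\Rightarrow$(iii) is trivial.
\end{proof}

It was shown in \cite{ars} that $\A(G)$ is operator biflat whenever $G$ admits a
continuous injective homomorphism into a [QSIN]-group. Corollary
\ref{cor:pullback}, applied to the diagonals, shows that such a group is itself
[QSIN].

Let us call $\A(G)$ {\it operator flat} if $m^*$ has a completely bounded left
inverse which is a module map for the action of $\A(G)$ on the second tensor
factor. In the language of \cite{crannt}, $\A(G)$ is relatively $C$-flat over
itself for some $C$. The group $G$ is {\it inner amenable} if $\Lp^\infty(G)$
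has a conjugation invariant mean. The next result is proved for $C=1$, and
conjectured in general, in \cite[\S 3]{crannt}.

\begin{theorem}
$\A(G)$ is operator flat if and only if $G$ is inner amenable.
\end{theorem}

\begin{proof}
Sufficiency is in \cite{ruanx} and \cite[Thm.\ 3.4]{crannt}. Conversely, let
$\Phi$ be a left inverse as above. For $x$ in $\VN(G)$ and $u$ in $\A(G)$ we
have $u\cdot\Phi(x\otimes\lambda(t))=u(t)\Phi(x\otimes\lambda(t))$, so
$\Phi(x\otimes\lambda(t))\in\mathbb{C}\lambda(t)$. The closed span of the
operators $x\otimes\lambda(t)$ is a unital C*-algebra. We apply Proposition
\ref{prop:state} to it, with $U_t=\lambda(t)\otimes\lambda(t)$, and with $P$ the
composition of $\Phi$ and (\ref{eq:discrete}). Restricting the resulting state
to $\VN(G)\otimes1$, we get a conjugation invariant state on $\VN(G)$. By
\cite[Prop.\ 3.2]{crannt}, such a state exists only if $G$ is inner amenable.
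\end{proof}

For example, $\mathbb{T}^2\rtimes\mathrm{SL}_2(\mathbb{Z})$ has a compact open
normal subgroup, so it is inner amenable. The argument which ends Section
\ref{sec:projections} shows that it is not [QSIN]. Its Fourier algebra is thus
operator flat, but is not operator biflat with any constant.

\subsection{Biflatness of $\A(G)$}\label{ssec:biflat}
As in \cite{forrestr}, we use the anti-diagonal, which we shall test against the
random products of Section \ref{ssec:random}. We need a weak substitute for a
free subgroup. Call a group word {\it quadratic} if each letter occurs in it at
most once with exponent $1$, and at most once with exponent $-1$. Free reduction
preserves this property. We recall B.\ H.\ Neumann's lemma \cite{neumann}: no
group is a finite union of cosets of subgroups of infinite index.

\begin{lemma}\label{lem:quadratic}
Every non-amenable discrete group $\Gamma$ contains a sequence on which no
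non-empty reduced quadratic word takes the value $e$.
\end{lemma}

\begin{proof}
Such a sequence can be lifted from a quotient. Dividing by the largest amenable
normal subgroup, we may assume that $\Gamma$ is infinite and has no non-trivial
amenable normal subgroup. The elements with finite conjugacy class form an
amenable normal subgroup. Hence every element other than $e$ has centraliser of
infinite index.

Suppose $s_1,\dots,s_n$ have been chosen. There are finitely many reduced
quadratic words in these letters and a new letter $x$. If $x$ occurs once in
such a word, the word equals $e$ for just one value of $x$. If $x$ occurs twice,
the word has the form $w_1x^{\pm1}w_2x^{\mp1}w_3$, where $w_2$ is a non-empty
reduced quadratic word in $s_1,\dots,s_n$. Then $w_2\neq e$, and the values of
$x$ for which the word equals $e$ lie in one coset of the centraliser of $w_2$.
By Neumann's lemma we can choose $s_{n+1}$ outside all of these sets.
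\end{proof}

\begin{theorem}\label{theo:biflat}
For a locally compact group $G$, $\A(G)$ is biflat if and only if $G$ is
virtually abelian. It is biprojective if and only if $G$ is discrete and
virtually abelian.
\end{theorem}

\begin{proof}
We will show that if $\A(G)$ is biflat, then $\Gamma=G_d$ is amenable. Then $G$
is amenable, and both statements follow from \cite{runde}, where they are proved
apart from the possibility that $G$ is non-amenable.

Let $\Phi:(\A(G)\otimes^\gamma\A(G))^*\to\VN(G)$ be a bounded bimodule left
inverse of $m^*$. Then $\Phi(\lambda(s)\otimes\lambda(s))=\lambda(s)$. As
$\VN(G)$ is a symmetric bimodule, $(u(s)-u(t))\Phi(\lambda(s)\otimes\lambda(t))=0$
for all $u$ in $\A(G)$, so $\Phi(\lambda(s)\otimes\lambda(t))=0$ for $s\neq t$.
Compose $\Phi$ with the adjoint of the contraction
\[
u\otimes v\mapsto u\times\check v:\A(G)\otimes^\gamma\A(G)\to\A(G\times G),
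\qquad\check v(t)=v(t^{-1}),
\]
and then with (\ref{eq:discrete}). We find that the formula
\[
R\lambda(s,t)=\begin{cases}\lambda_\Gamma(s)&\text{if }t=s^{-1}\\
0&\text{otherwise}\end{cases}
\]
defines a map of norm at most $\norm{\Phi}$ on the norm closed span of
$\lambda(G\times G)$. This map is contractive for the $2$-norms of the canonical
traces. So it factors through the reduced C*-algebra of $\Gamma\times\Gamma$
and, by Kaplansky's density theorem, extends with the same two bounds to
$R:\VN(\Gamma\times\Gamma)\to\VN(\Gamma)$. Complex interpolation gives
\begin{equation}\label{eq:interp}
\norm{RX}_4^4\leq\norm{\Phi}^2\norm{X}_4^4.
\end{equation}

Suppose $\Gamma$ is not amenable. In the notation of Section \ref{ssec:random},
let the $s_{j,i}$ be distinct terms of the sequence in Lemma
\ref{lem:quadratic}, and put
\[
X=n^{-d/2}\sum_Iz_I\lambda_{\Gamma\times\Gamma}(w_I,w_I^{-1}).
\]
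Then $n^{2d}\,\Ex\norm{X}_4^4$ is the number of quadruples $(I,J,I',J')$ such
that $\{I_j,I'_j\}=\{J_j,J'_j\}$ as multisets for every $j$, and
\begin{equation}\label{eq:relations}
w_Iw_J^{-1}w_{I'}w_{J'}^{-1}=e=w_I^{-1}w_Jw_{I'}^{-1}w_{J'}.
\end{equation}
At most $dn(2n^2)^{d-1}$ of these quadruples have $I_j=I'_j$ for some $j$. For
the others both words are quadratic, so (\ref{eq:relations}) holds in the free
group on the letters $s_{j,i}$. If $I=J$, it follows that $I'=J'$. If $I\neq J$,
then $w_Iw_J^{-1}=w_{J'}w_{I'}^{-1}\neq e$, and comparison of first letters
gives $I_1=J'_1$. Thus $J_1=I'_1\neq I_1$. Both sides of
$w_I^{-1}w_J=w_{J'}^{-1}w_{I'}$ are then reduced as written, so $I=J'$ and
$J=I'$. We conclude that
\[
\Ex\norm{X}_4^4\leq2+2^{d-1}d/n.
\]
By Lemma \ref{lem:fourth}, $\Ex\norm{RX}_4^4\geq d/2$. Letting $n\to\infty$, we
get from (\ref{eq:interp}) that $d\leq4\norm{\Phi}^2$ for every $d$, which is
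absurd.
\end{proof}

\subsection{Operator amenability of $\A(G/K)$}\label{ssec:opamen}
Let $K$ be a compact subgroup of $G$. The algebra $\A(G/K)$ of Forrest
\cite{forrest} consists of the functions in $\A(G)$ which are constant on left
cosets of $K$. It separates the points of $G/K$, and it has a b.a.i.\ exactly
when $G$ is amenable \cite{forrest}. By \cite[Prop.\ 1.2]{fss} we have
$\A(G/K)\widehat{\otimes}\A(G/K)\cong\A(G\times G/K\times K)$. The kernel of $m$
then consists of the functions which vanish on
\[
D=\{(s,t)\in G\times G:sK=tK\}=\Delta(K\times\{e\}).
\]
The link between operator amenability and the coset ring, used below, is from
\cite[\S 3.4]{fss}.

\begin{theorem}\label{theo:opamen}
$\A(G/K)$ is operator amenable if and only if $G$ is amenable and $K$ has an
open subgroup whose normaliser in $G$ is of finite index.
\end{theorem}

\begin{proof}
Suppose $G$ is amenable, and $N$ is an open subgroup of $K$ whose normaliser
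$G_0$ has finite index. Then $L=\{(s,t)\in G_0\times G_0:sN=tN\}$ is a subgroup.
Writing $G=\bigcup_ig_iG_0$ and $K=\bigcup_jNk_j$ as finite unions, we have
$D=\bigcup_{i,j}(g_i,g_i)L(k_j,e)$. Thus $D$ is a closed member of the coset
ring of the amenable group $G\times G$, and so $\ideal(D)$ has a b.a.i.\ by
\cite{fkls}. Averaging its terms over right translations by $K\times K$ gives a
b.a.i.\ for $\ker m$. As $\A(G/K)$ has a b.a.i.\ too, it is operator amenable,
by the splitting criterion used in \cite[\S 3.4]{fss}.

Conversely, let $\A(G/K)$ be operator amenable. Then it has a b.a.i., so $G$ is
amenable. It also has a bounded approximate diagonal \cite{ruan}, which is a
bounded net in $\A(G\times G)$ converging pointwise to $1_D$. Hence
$1_D\in\FS(G_d\times G_d)$. By Host's idempotent theorem \cite{host}, $D$ lies
in the coset ring. So $1_D$ is a linear combination of indicator functions of
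right cosets of subgroups $L_1,\dots,L_n$ of $G\times G$. Let
$N_j=\{s:(s,e)\in L_j\}$. Fix the second variable at $t$ and translate the first
on the right by $t^{-1}$. We see that, for every $t$ in $G$, the function
$1_{tKt^{-1}}$ is a linear combination of indicator functions of right cosets of
$N_1,\dots,N_n$.

For a commensurability class $\mathfrak{c}$ of subgroups of $G$, let
$\mathcal{V}_{\mathfrak{c}}$ be the span of the indicator functions of right
cosets of its members. The sum of these spaces is direct. Indeed, suppose that a
finite, non-empty sum of non-zero functions
$f_{\mathfrak{c}}\in\mathcal{V}_{\mathfrak{c}}$ vanishes. Each
$f_{\mathfrak{c}}$ is a finite combination of indicator functions of right
cosets of a single $M_{\mathfrak{c}}\in\mathfrak{c}$. Among these classes,
choose $\mathfrak{c}$ maximal for containment up to finite index. A coset of
$M_{\mathfrak{c}}$ on which $f_{\mathfrak{c}}\neq0$ is covered by finitely many
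cosets of the other groups $M_{\mathfrak{d}}$. By Neumann's lemma, some
$M_{\mathfrak{c}}\cap M_{\mathfrak{d}}$ has finite index in $M_{\mathfrak{c}}$,
which contradicts maximality.

Consequently $1_{tKt^{-1}}$ is a linear combination of indicator functions of
right cosets of only those $N_j$ which are commensurable with $tKt^{-1}$. In
particular, the conjugates of $K$ fall into finitely many commensurability
classes, so the subgroup
\[
G_1=\{t\in G:tKt^{-1}\text{ is commensurable with }K\}
\]
has finite index. Let $M$ be the intersection of those $N_j$ which are
commensurable with $K$; it is itself commensurable with $K$. For $t$ in $G_1$,
the function $1_{tKt^{-1}}$ is invariant under left translation by $M$, so
$M\subset tKt^{-1}$. Therefore $N=\bigcap_{t\in G_1}tKt^{-1}$ is a closed
subgroup of finite index in $K$. It is thus open in $K$, and it is normalised by
$G_1$.
\end{proof}

The examples known in \cite{fss} are those in which $N$ can be chosen normal in
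$G$. By Theorem \ref{theo:opamen} there are no others if $G$ is connected. In
general there are: take $G=\mathbb{T}^2\rtimes\mathbb{Z}/2\mathbb{Z}$, where the
action exchanges the coordinates, and $K=\mathbb{T}\times\{1\}$. For amenable
$G$ the theorem also characterises operator biflatness of $\A(G/K)$. We have not
determined when $\A(G/K)$ is operator biflat for non-amenable $G$ and non-normal
$K$.

\end{document}
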